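\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[bookmarks=true]{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\DeclareMathOperator{\dvg}{div}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\graph}{graph}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}
\def\R{\mathbb{R}}
\def\e{\varepsilon}
\def\F{\mathcal{F}}
\def\LL{\mathcal{L}}
\def\VV{\mathcal{V}}
\def\Sing{\mathcal{S}}
\def\ov{\overline}
\def\out{\mathrm{out}}

\title{Long-time convergence of null mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the long-time behavior of weak null mean curvature flow starting from an outer untrapped boundary in an initial data set of any dimension $n+1\ge3$, without assuming mean convexity. The weak solution is unique and converges to the boundary of the largest trapped set. Off a singular set of dimension at most $n-7$, this boundary is an almost embedded MOTS and the convergence is smooth. For $n\le6$ the flow is therefore eventually smooth, and for an open and dense set of data it converges exponentially to the outermost MOTS. Bourni and Moore conjectured that the limit is always the outermost MOTS. We give a counterexample.
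\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\noindent Let $(M^{n+1},g,K)$, $n\ge2$, be an initial data set, that is, a connected Riemannian manifold together with a smooth symmetric $2$-tensor. The \emph{null mean curvature} of a hypersurface with outer unit normal $\nu$ is
\[
\theta^+=H+P,\qquad H=\dvg\nu,\qquad P=P(x,\nu)=|\nu|^2\tr K-K(\nu,\nu).
\]
Throughout the paper $\Omega\subset M$ is a smooth relatively compact domain whose boundary is nonempty and \emph{outer untrapped}: $\theta^+>0$ on $\partial\Omega$. We are interested in the null mean curvature flow
\[\tag{$*$}
\frac{\partial F}{\partial t}=-(H+P)\nu,\qquad \Sigma_0=\partial\Omega .
\]
Its stationary solutions are the marginally outer trapped hypersurfaces (MOTS), which model black hole boundaries in general relativity.

The existence theory for MOTS rests on the blow-up of Jang's equation, discovered by Schoen and Yau \cite{SY} and developed by Andersson and Metzger \cite{AM} and by Eichmair \cite{E09,E10}. Let $\Omega_\out$ be the union of all smooth domains in $\Omega$ whose boundaries satisfy $\theta^+\le0$. By their work, for $n\le6$ the boundary $\Sigma_\out=\partial\Omega_\out$ is a smooth embedded MOTS (possibly empty), called the \emph{outermost MOTS}.

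Tod \cite{Tod} proposed $(*)$ as a way of finding MOTS. When $K=0$ the long-time behavior was settled by White \cite{W00}: the flow converges to a stable minimal hypersurface, smoothly off a set of dimension at most $n-7$. For general $K$, Bourni and Moore \cite{BM} studied the equation for the arrival time,
\[\tag{$**$}
\F[u]:=-\Delta u+\frac{\nabla^2u(\nabla u,\nabla u)}{|\nabla u|^2}
+|\nabla u|\,P\Bigl(x,-\frac{\nabla u}{|\nabla u|}\Bigr)=1,\qquad u|_{\partial\Omega}=0 .
\]
Note that $\F[u]/|\nabla u|$ is the null mean curvature of the boundaries of the superlevel sets of $u$. For $n\le6$ and $\partial\Omega$ also mean convex, they constructed a weak solution whose superlevel sets converge, as sets of finite perimeter, to a set whose reduced boundary satisfies $H+P=0$ almost everywhere. They conjectured that this limit is regular and equal to $\Sigma_\out$, and they left uniqueness open. They proposed to approach both questions by extending White's bound $n-1$ for the parabolic dimension of the singular set of the flow. As far as we know, \cite{BM} remains the best result on $(*)$ for general $K$. The smooth convergence theorem of Roesch and Scheuer \cite{RS} concerns a different flow, inside a null hypersurface.

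Our main result is the following. The terminology is explained in Definitions \ref{weak}--\ref{regular} below.

\begin{Theorem}\label{main}
Let $n\ge2$ and let $\partial\Omega$ be outer untrapped.
\begin{enumerate}[(i)]
\item There is a unique weak solution $u:\ov\Omega\to[0,\infty]$ of $(**)$, and $e^{-\rho u}$ is Lipschitz for some $\rho>0$. The set $Z=\{u=\infty\}$ is the largest trapped compact subset of $\ov\Omega$. As $t\to\infty$ the sets $\Sigma_t=\{u=t\}$ converge to $\partial Z$ in the Hausdorff distance. If $Z=\emptyset$ they vanish in finite time.
\item Outside a closed set $\Sing$ of Hausdorff dimension at most $n-7$, which is empty if $n\le6$, the boundary $\partial Z$ is a smooth almost embedded MOTS $\Sigma_\infty$.
\item Let $D$ be a relatively compact open subset of $\Sigma_\infty$. For large $t$, the part of $\Sigma_t$ in a fixed outer collar of $D$ is the normal graph of a smooth function $h(\cdot,t)>0$. These graphs solve $(*)$ classically, and $h(\cdot,t)\to0$ in $C^\infty$.

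If $n\le6$, all of $\Sigma_t$ is such a graph for large $t$. On each component of $\Sigma_\infty$ the principal eigenvalue $\lambda$ of the stability operator is nonnegative, and $t^{-1}\log h\to-\lambda$ uniformly.
\item Let $n\le6$. If $Z$ has no double points, then $Z=\ov\Omega_\out$ and $\Sigma_t\to\Sigma_\out$ smoothly with multiplicity one. Given $g$ and $\Omega$, this is the case, and the convergence is exponential, for a $C^\infty$-open and dense subset of the tensors $K$ on $\ov\Omega$ for which $\partial\Omega$ is outer untrapped.
\end{enumerate}
\end{Theorem}

The restriction in (iv) cannot be dropped, and White's bound on the singular set does not extend to $(*)$.

\begin{Theorem}\label{examples}
For every $n\ge2$, each of the following occurs for some data with $\partial\Omega$ strictly mean convex and outer untrapped.
\begin{enumerate}[(i)]
\item $\Omega_\out$ is nonempty and $Z\setminus\ov\Omega_\out$ has positive volume. Thus the flow does not converge to $\Sigma_\out$, even in the sense of sets of finite perimeter.
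\item The solution $u$ is not $C^1$, and at one instant the flow is singular along an $n$-dimensional torus.
\end{enumerate}
\end{Theorem}

\begin{Definition}\label{weak}
For an upper semicontinuous function $v$ we write $\F[v]\le c$ if $\F[\phi](x)\le c$ whenever $\phi$ is smooth, $v-\phi$ has a local maximum at $x$, and $\nabla\phi(x)\neq0$. A \emph{weak solution} of $(**)$ is a continuous function $u:\ov\Omega\to[0,\infty]$ that vanishes on $\partial\Omega$ and has the following properties in $\Omega\cap\{u<\infty\}$.
\begin{itemize}
\item $\F[u]\le1$.
\item Suppose that $u-\phi$ has a local minimum at $x$. If $\nabla\phi(x)\ne0$ then $\F[\phi](x)\ge1$, and if $\nabla\phi(x)=0$ then $\nabla^2\phi(x)\ne0$.
\end{itemize}
\end{Definition}

This is the viscosity formulation of \cite{CGG,ES}, with vanishing gradients treated as in \cite{BG}. The weak solutions of \cite{BM} are weak solutions in this sense (Remark \ref{BMrmk}), so Theorems \ref{main} and \ref{examples} apply to them.

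\begin{Definition}\label{trapped}
A closed set $Y$ is \emph{$c$-trapped} if $\theta^+_{\partial D}(x)\le c$ whenever $D$ is a smooth closed domain, $x\in Y\cap\partial D$, and $Y\subset D$ near $x$. For $c=0$ we say \emph{trapped}.
\end{Definition}

\begin{Definition}\label{regular}
Let $Y$ be closed. We call $\partial Y$ a smooth \emph{almost embedded MOTS} near $x\in\partial Y$ if, in suitable coordinates $(y,r)\in\R^n\times\R$ centered at $x$,
\[
Y=\{r\le f(y)\}\qquad\text{or}\qquad Y=\{f_1(y)\le r\le f_2(y)\}\ \text{ with } f_1\le f_2 .
\]
Here $f,f_1,f_2$ are smooth and vanish at $0$, and their graphs satisfy $\theta^+=0$, with respect to the downward normal for $f_1$ and the upward normal for $f$ and $f_2$. In the second case $x$ is a \emph{double point}. The MOTS itself is the immersed manifold of pairs $(x,\nu)$, where $\nu$ is the normal of a sheet through $x$.
\end{Definition}

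\begin{Remark}
The term ``almost embedded'' is borrowed from \cite{ZZ}. A closed smooth domain with $\theta^+\le0$ is trapped, and so is a set bounded by an almost embedded MOTS. Hence $\Omega_\out\subset Z$, and for $n\le6$ Theorem \ref{main} says that \emph{the flow always converges smoothly to the outermost almost embedded MOTS}. At a double point the mean curvatures of the two sheets have nonpositive sum, so $P\ge0$ there. In particular double points do not occur if $P<0$ on all unit vectors.
\end{Remark}

\begin{Remark}
The four parts of Theorem \ref{main} are proved in Sections \ref{limit}, \ref{regularity}, \ref{smooth} and \ref{outermost}. In view of Theorem \ref{examples}(ii), we do not go through a regularity theory for the flow at finite times. We first characterize $Z$ by maximality. This lets us obtain $\partial Z\times\R$ as a limit of smooth solutions of a Jang-type equation, whose stability gives the regularity of $\partial Z$. Finally we use $Z$ as a wall that separates the sheets of the flow, so that each sheet has multiplicity one. Corollary \ref{anyset} extends the Hausdorff convergence to initial sets that satisfy no curvature condition.
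\end{Remark}

\noindent{\bf Remarks on further directions.}
We prove no upper bound for the size of the singular set at finite times. By Theorem \ref{examples}(ii), the best one can hope for is parabolic dimension $n$. We impose no energy condition, and we do not know whether the behavior in Theorem \ref{examples}(i) occurs for vacuum data.

\section{Elliptic regularization and Jang's equation}\label{jang}

We give $M\times\R$ the metric $g+dz^2$ and put $\tau=\partial_z$. For a vector $\nu=(\nu',\nu_z)$ we set $P(x,\nu)=P(x,\nu')$. Thus vertical cylinders have the null mean curvature of their cross sections, and horizontal slices have $H=P=0$. For a function $w$ let $N=\graph w$ and
\[
\nu=\frac{(-\nabla w,1)}{\sqrt{1+|\nabla w|^2}},\qquad H=\dvg\nu,
\]
both extended so as to be independent of $z$. We will make two different uses of the problem
\begin{equation}\label{J}
H+P+\kappa w=a(x)+b\,\nu_z\ \text{ in }\Omega,\qquad w=0\ \text{ on }\partial\Omega,
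\end{equation}
in which $\kappa w$ is the capillarity term of \cite{SY}.

Recall that $\Delta_N\nu_z+(|A|^2+\Ric(\nu,\nu))\nu_z=\langle\nabla^NH,\tau\rangle$ and $\nabla^N\nu_z=A\tau^\top$, where $\tau^\top=\tau-\nu_z\nu$. We differentiate \eqref{J} along $\tau^\top$, using that $w=z$ on $N$ and that $a$ and $P$ do not depend on $z$. This gives
\begin{equation}\label{jacobi}
\LL\nu_z+(|A|^2+\xi)\nu_z=-\kappa(1-\nu_z^2),\qquad
\LL:=\Delta_N+\langle X-b\tau^\top,\nabla^N\,\cdot\,\rangle .
\end{equation}
Here $X$ is the gradient of $P(x,\cdot)$ on the unit sphere, and $\xi$ is the sum of $\Ric(\nu,\nu)$ and the covariant derivative of $a-P$ with respect to the base point in the direction $\nu$. Hence $|X|\le C$ and $|\xi|\le C+|\nabla a|$, where $C$ depends only on $g$, $K$ and $\Omega$.

\begin{Lemma}[Existence]\label{existence}
Let $\kappa>0$ and $b\ge0$ be constants, and let $a\ge0$ be smooth with $a<\theta^+_{\partial\Omega}$ on $\partial\Omega$. Then \eqref{J} has a solution $w\in C^\infty(\ov\Omega)$, and $0\le\kappa w\le b+\max a$.
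\end{Lemma}

\begin{proof}
Multiply the right-hand side by $s\in[0,1]$. For $s=0$ we have the solution $w=0$. For every $s$, the bounds on $\kappa w$ follow by evaluating the equation at interior extrema, where $P=0$.

Let $d=\dist(\cdot,\partial\Omega)$, and choose a collar $\{d\le d_0\}$ in which the level sets of $d$ are smooth and satisfy $\theta^+>a$. As $\ell\to\infty$, on the graph of $\ell d$ we have $\nu_z\to0$, while $H+P$ tends uniformly to the null mean curvature of these level sets. So for large $\ell$, independent of $s$, the function $\ell d$ is a strict supersolution in the collar and $\ell d_0\ge\max w$. Therefore $0\le w\le\ell d$ there, which bounds $|\nabla w|$ on $\partial\Omega$. At an interior minimum of $\nu_z$, \eqref{jacobi} gives $\kappa(1-\nu_z^2)\le|\xi|\nu_z$. Hence $|\nabla w|$ is bounded on $\ov\Omega$ independently of $s$.

Higher estimates follow from \cite[Chapters 6 and 13]{GT}. The linearized operator has zeroth order coefficient $\kappa>0$ and is thus invertible. The continuity method now applies.
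\end{proof}

The homotopy above leaves $P$ unchanged, which is why mean convexity is not needed.

Now take $a=0$, $b=1/\e$ and $\kappa=\e^2$, and put $u_\e=\e w$. Then $0\le\e^2u_\e\le1$, and on the graph of $u_\e/\e$
\[\tag{$*_\e$}
H+P+\e u_\e=\frac{\nu_z}{\e}=\frac1{\sqrt{|\nabla u_\e|^2+\e^2}} .
\]
The next estimate adapts arguments from \cite{BM} and \cite[Section 3]{HH}.

\begin{Lemma}[Uniform gradient estimate]\label{gradient}
There are constants $C,\rho>0$ such that $|\nabla u_\e|\le Ce^{\rho u_\e}$ on $\ov\Omega$ for all small $\e$.
\end{Lemma}

\begin{proof}
Choose $c,d_0>0$ so that the level sets of $d=\dist(\cdot,\partial\Omega)$ are smooth, with null mean curvature $H_d+P_d\ge2c$, for $d\le d_0$. Let $\psi(d)=-(d_0/c)\log(1-d/d_0)$. Then $\psi'\ge1/c$ and $\psi''=(c/d_0)\psi'^2$. Consequently $\sigma=\psi'(\psi'^2+\e^2)^{-1/2}$ satisfies $|1-\sigma|+|\sigma'|\le C\e^2$. On the graph of $\psi(d)/\e$ we find
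\[
H+P=\sigma H_d-\sigma'+\sigma^2P_d\ge2c-C\e^2>c\ge\nu_z/\e .
\]
Since $\psi\to\infty$ as $d\to d_0$, the maximum principle gives $u_\e\le\psi(d)$. Hence $|\nabla u_\e|\le1/c$ on $\partial\Omega$.

On $N$ we have $u_\e=\e z$ and $\Delta_Nz=-H\nu_z$. So $(*_\e)$ and \eqref{jacobi} yield
\[
\LL(\e z)=-1+\e^2u_\e\nu_z+\e\bigl(P\nu_z+\langle X,\tau\rangle\bigr)\le-1+\nu_z+C\e,
\qquad \LL\log\nu_z\le C .
\]
Take $\rho>4C$ and $\e\le\min\{\frac12,\frac1{4C}\}$. At an interior minimum of $\log(\nu_z/\e)+\rho\e z$ we must have $\nu_z>1/2$, so the minimum value is positive. On $\partial N$ this function is bounded below by the first step. It is therefore bounded below on $N$, uniformly in $\e$, which proves the lemma.
\end{proof}

\section{The weak solution and the largest trapped set}\label{limit}

\begin{Lemma}[Comparison]\label{comparison}
Let $u$ be a weak solution. Let $v$ be bounded and upper semicontinuous on $\ov\Omega$, with $v\le0$ on $\partial\Omega$ and $\F[v]\le c<1$ in $\Omega$. Then $v\le u$.
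\end{Lemma}

\begin{proof}
Suppose $\max(v-u)>0$. Let $(x_k,y_k)$ maximize $v(x)-u(y)-\Phi(x,y)$, where $\Phi=k\dist(x,y)^4$, and put $d_k=\dist(x_k,y_k)$. As usual $kd_k^4\to0$, and a subsequence of $x_k,y_k$ converges to a maximum point of $v-u$. That point lies in $\Omega\cap\{u<\infty\}$. Since $u+\Phi(x_k,\cdot)$ has a minimum at $y_k$, Definition \ref{weak} forces $d_k>0$ for large $k$.

We apply the theorem on sums \cite[Theorem 3.2]{CIL} in normal coordinates about $x_k$ and $y_k$. For each $\eta>0$ it provides a limiting superjet $(p,B)$ of $v$ at $x_k$ and a limiting subjet $(p',B')$ of $u$ at $y_k$ with
\[
p=\nabla_x\Phi,\qquad p'=-\nabla_y\Phi,\qquad B\oplus(-B')\le\nabla^2\Phi+\eta I .
\]
The vector $p$ has length $4kd_k^3$ and is tangent to the geodesic joining the two points, and $p'$ is its parallel transport. Let $e\perp p$ be a unit vector with parallel transport $e'$. In the direction $(e,e')$ the distance has vanishing first variation, and second variation at most $Cd_k$. So $B(e,e)-B'(e',e')\le Ckd_k^4+2\eta$. The values of $P$ in the two directions differ by at most $Cd_k$. Subtracting the two differential inequalities gives $1-c\le Ckd_k^4+2n\eta$, which is false for large $k$ and small $\eta$.
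\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
By Lemma \ref{gradient} the functions $e^{-\rho u_\e}$ are uniformly Lipschitz. Along a sequence $\e\to0$ they converge uniformly to a limit, which we write as $e^{-\rho u}$. Equation $(*_\e)$ reads
\begin{equation}\label{expanded}
-\Delta u_\e+\frac{\nabla^2u_\e(\nabla u_\e,\nabla u_\e)}{|\nabla u_\e|^2+\e^2}
+\sqrt{|\nabla u_\e|^2+\e^2}\,(P+\e u_\e)=1 .
\end{equation}
Suppose that $u-\phi$ has a local maximum (minimum) at $x\in\Omega$, with $u(x)<\infty$. We make it strict by changing $\phi$ by a quartic term. Then $u_\e-\phi$ has local maxima (minima) at points $x_\e\to x$. At these points the left-hand side of \eqref{expanded}, computed with the derivatives of $\phi$, is at most (at least) $1$. It tends to $\F[\phi](x)$ if $\nabla\phi(x)\neq0$, and to $0$ if $\nabla\phi(x)$ and $\nabla^2\phi(x)$ both vanish. Hence $u$ is a weak solution.

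Next, any weak solution $u$ satisfies
\begin{equation}\label{truncate}
\F[c\min(u,T)]\le c\quad\text{in }\Omega,\qquad\text{for all } c,T>0 .
\end{equation}
There is nothing to check on $\{u>T\}$. On $\{u<\infty\}$ the function is a locally uniform limit of functions $\psi_k(u)$ with $\psi_k$ smooth and $0<\psi_k'\le c$. These satisfy the inequality because $\F[\psi_k(\phi)]=\psi_k'(\phi)\F[\phi]$, and it passes to the limit as above.

If $\tilde u$ is a second weak solution, then \eqref{truncate} and Lemma \ref{comparison} give $c\min(u,T)\le\tilde u$ for all $c<1$ and all $T$. By symmetry $u=\tilde u$. In particular the whole family $e^{-\rho u_\e}$ converges.

The set $Z$ is a compact subset of $\Omega$. Suppose that $Z\subset\{\phi\ge1\}$ near $x\in Z$, with $\phi(x)=1$ and $\nabla\phi(x)\ne0$. After a quartic change of $\phi$, the function $\chi_Z-\phi$ has a strict local maximum at $x$. The continuous functions $T^{-1}\min(u,T)$ decrease to $\chi_Z$, so $T^{-1}\min(u,T)-\phi$ has local maxima at points tending to $x$ as $T\to\infty$. By \eqref{truncate}, $\F[\phi](x)\le0$. Thus $Z$ is trapped.

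Conversely, let $Y\subset\ov\Omega$ be compact and trapped. It misses $\partial\Omega$, since $\theta^+>0$ there, and $\F[T\chi_Y]\le0$ for every $T>0$. By Lemma \ref{comparison}, $Y\subset Z$.

Finally, the compact sets $\{u\ge t\}$ decrease to $Z$, and $\Sigma_t\cap Z=\emptyset$. By continuity of $u$, every ball centered on $\partial Z$ meets $\Sigma_t$ for all large $t$. This is the asserted Hausdorff convergence.
\end{proof}

\begin{Remark}\label{BMrmk}
The regularized equation of \cite{BM} is $(*_\e)$ with $\nu_z^2\tr K$ in place of $\e u_\e$. This term contributes $O(\e)$ to \eqref{expanded}. The weak solutions of \cite{BM} are locally uniform limits of solutions of that equation, and they tend to $\infty$ at the inner boundary of their domain. Extended by $\infty$, they satisfy Definition \ref{weak} by the argument above. Hence they all equal $u$.
\end{Remark}

Lemma \ref{comparison} also controls flows that are not monotone. Let $E\subset M\times[0,\infty)$ be a set such that $E\cap\{t\le T\}$ is compact for all $T$. Call $E$ a \emph{subsolution} if the following holds whenever a smooth function $\phi$, restricted to $E\cap\{t\le t_0\}$, has a local minimum at $(x,t_0)$ with $t_0>0$: if $\nabla\phi\ne0$ there then $\partial_t\phi+\F[\phi]\le0$, and if $\nabla\phi$ and $\nabla^2\phi$ vanish there then $\partial_t\phi\le0$. Compact domains whose boundaries move by $(*)$ are examples. The \emph{level-set flow} $(E_t)$ of a compact set $E_0$ is the union of all subsolutions that start inside $E_0$ (cf.\ \cite{HW}).

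\begin{Corollary}\label{anyset}
If $E_0$ is any compact set with $Z\subset E_0\subset\Omega$, then $Z\subset E_t\subset\{u\ge t\}$. In particular $E_t\to Z$ in the Hausdorff distance.
\end{Corollary}

\begin{proof}
The first inclusion holds because $Z\times[0,\infty)$ is a subsolution. Let $E$ be any subsolution starting inside $E_0$. Take a thin inner collar of $\partial\Omega$ that misses $E_0$. Let $\zeta$ be smooth, equal to $-1$ outside $\Omega$, equal to $0$ in $\Omega$ beyond the collar, and a function of $\dist(\cdot,\partial\Omega)$ with positive derivative in the open collar. Then $\F[\zeta]>0$ in the collar. So for $\eta>0$ the minimum of $\zeta+\eta t$ on $E\cap\{t\le T\}$ is attained at $t=0$. Letting $\eta\to0$, we see that $E$ stays in $\{\zeta=0\}\subset\Omega$.

Let $v(x)=\max(\{0\}\cup\{t\le T:(x,t)\in E\})$, which is upper semicontinuous. If $\phi$ touches $v$ from above at $x$ and $\nabla\phi(x)\neq0$, then $v(x)>0$, and testing $E$ with $\phi-t$ gives $\F[\phi](x)\le1$. By Lemma \ref{comparison}, $cv\le u$ for all $c\in(0,1)$.
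\end{proof}

\section{Blow-up of Jang's equation over $Z$}\label{blowup}

In this section we approximate $\partial Z\times\R$ by smooth graphs. We need two facts about trapped sets. Convergence of closed sets is meant in the local Hausdorff sense, and $Y^\ell=\{\dist(\cdot,Y)\le\ell\}$.

\begin{Lemma}\label{sets}
\begin{enumerate}[(i)]
\item Suppose that $Y_j$ is $c_j$-trapped for $K_j$, and that $Y_j\to Y$, $c_j\to c$ and $K_j\to K$. Then $Y$ is $c$-trapped for $K$. This statement is local, and it also holds in $M\times\R$.
\item There are $C_0,\ell_0>0$ such that, if $Y\subset\ov\Omega$ is $c$-trapped and $0<\ell\le\ell_0$, then $Y^\ell$ is $(c+C_0\ell)$-trapped.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Let $\phi|_Y$ have a local minimum at $x$, with $\nabla\phi(x)\ne0$. After adding a quartic term to $\phi$, the functions $\phi|_{Y_j}$ have local minima at points $x_j\to x$. Pass to the limit in the inequality at $x_j$.

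(ii) Let $D$ contain $Y^\ell$ near $x\in Y^\ell\cap\partial D$. Then $\dist(\cdot,Y)\ge\ell$ on $\partial D$ near $x$, with equality at $x$. Let $\gamma$ be a geodesic of length $\ell$ from $y\in Y$ to $x$. Near $x$ the domain $D$ contains $B_\ell(y)$. As in \cite{HW}, we enlarge $D$, changing $\theta^+(x)$ arbitrarily little, so that its second fundamental form at $x$ is strictly smaller than that of $\partial B_\ell(y)$. Then $\partial D$ has no focal point on $\gamma$, including the endpoint $y$.

Moving a small piece of $\partial D$ inwards by the distance $\ell$ therefore produces a smooth hypersurface $\Gamma$ through $y$. Points just outside $\Gamma$ are at distance less than $\ell$ from that piece, so they are not in $Y$. Hence $\theta^+_\Gamma(y)\le c$. Along $\gamma$ the parallel hypersurfaces satisfy $H'=-|A|^2-\Ric(\gamma',\gamma')\le C$ and $|P'|\le C$. Integrating gives the claim.
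\end{proof}

The barrier in the next proof is modeled on those of \cite{AM,E09,E10}, which use the distance from a smooth trapped boundary. Since $\partial Z$ is not yet known to be smooth and $Z$ may have empty interior, we solve on all of $\Omega$ and place a large source near $Z$.

\begin{Theorem}\label{graphs}
Let $Z\ne\emptyset$. For small $\delta>0$ there are closed sets $G_\delta\subset\ov\Omega\times\R$ such that $G_\delta\to Z\times\R$ as $\delta\to0$ and the following holds in $W_\delta=\Omega\times(-\frac1{2\delta},\frac1{2\delta})$. The set $G_\delta$ is a smooth domain that contains $Z\times\R$ in its interior. Its boundary $N_\delta$ satisfies $H+P=C_1\delta-\delta^2z$, and for all Lipschitz functions $\phi\ge0$ with compact support in $W_\delta$,
\begin{align}
\int_{N_\delta}|A|^2\phi^2&\le\int_{N_\delta}\bigl(|\nabla^{N_\delta}\phi|+\Lambda\phi\bigr)^2,\label{stab}\\
\int_{N_\delta}\phi&\le\int_{W_\delta\setminus G_\delta}\bigl(|\nabla\phi|+\Lambda\phi\bigr).\label{area}
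\end{align}
The constants $C_1$ and $\Lambda$ depend only on $g$, $\Omega$ and a $C^1$ bound for $K$ near $\ov\Omega$.
\end{Theorem}

\begin{proof}
Let $d=\dist(\cdot,Z)$ and let $P_0$ bound $|P|$ on unit vectors. Take $\delta$ so small that $Z^{3\delta}\subset\Omega$ and $3\delta\le\ell_0$. Let $0\le\chi\le1$ be smooth, equal to $1$ on $Z^\delta$ and to $0$ outside $Z^{2\delta}$. For small $\delta$, Lemma \ref{existence} gives a solution $w\ge0$ of \eqref{J} with
\[
\kappa=\delta^2,\qquad b=0,\qquad a=(3C_0+4)\delta+(2/\delta+P_0)\chi .
\]

\noindent{\bf Claim:} $w\ge1/\delta$ on $Z^{2\delta}$.

Choose a smooth function $\sigma$ on $[0,\infty)$ that vanishes to infinite order at $0$, is positive elsewhere, satisfies $0\le\sigma'\le2/\delta$, and equals $(1+\delta^4)^{-1/2}$ on $[\delta,\infty)$. Define $\psi$ by $\psi'=-\sigma/\sqrt{1-\sigma^2}$ and $\psi(3\delta)=0$. Then $\psi'\ge-\delta^{-2}$, with equality on $[\delta,\infty)$. So $\psi\le3/\delta$ everywhere and $\psi\ge1/\delta$ on $[0,2\delta]$. It suffices to show that $w\ge\psi(d)$.

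Suppose that $\psi(d)-w$ has a positive maximum $\mu$ at $x$. Then $d(x)<3\delta$ and $\kappa w(x)<3\delta$. If $x\in Z$, then $\nabla w(x)=0$ and $\nabla^2w(x)\ge0$. Hence $H+P\le0$ at $x$, contradicting \eqref{J}.

If $x\notin Z$, the function $\phi=\psi^{-1}(w+\mu)$ is smooth near $x$ and touches $d$ from below at $x$. It then also touches from below the distance from a point of $Z$ nearest to $x$. Thus $|\nabla\phi|=1$ and $\nabla^2\phi(\nabla\phi,\nabla\phi)\le0$ at $x$. The domain $\{\phi\le d(x)\}$ contains $Z^{d(x)}$ near $x$, so by Lemma \ref{sets}(ii) its boundary $\Gamma$ has $H_\Gamma+P_\Gamma\le3C_0\delta$ at $x$. For the graph of $w=\psi(\phi)-\mu$ we obtain, at $x$,
\begin{align*}
H+P&=\sigma H_\Gamma+\sigma'+\sigma(1-\sigma^2)\nabla^2\phi(\nabla\phi,\nabla\phi)+\sigma^2P_\Gamma\\
&\le3C_0\delta+\sigma'+(1-\sigma)P_0 .
\end{align*}
The sum of the last two terms is at most $2/\delta+P_0$ if $d(x)\le\delta$, and at most $\delta^4P_0\le\delta$ otherwise. In both cases $H+P+\kappa w<a$. This contradiction proves the claim.

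Put $G_\delta=\{(x,z):x\in\ov\Omega,\ z\le w(x)-\frac1{2\delta}\}$. At points of $W_\delta$ on or above $N_\delta$ we have $w<1/\delta$. By the claim, $\chi$ vanishes near such points. This gives the inclusion of $Z\times\R$ and the equation for $N_\delta$. It also gives $|\dvg\nu|\le C$ in $W_\delta\setminus G_\delta$, and \eqref{area} follows from the divergence theorem for $\phi\nu$ on that set. For \eqref{stab}, multiply \eqref{jacobi} by $\phi^2/\nu_z$ and integrate by parts. With $J=\nabla^N\log\nu_z$ this gives
\[
\int|A|^2\phi^2\le\int C\phi^2+\phi\langle2\nabla^N\phi-\phi X,J\rangle-\phi^2|J|^2
\le\int C\phi^2+\bigl|\nabla^N\phi-\tfrac12\phi X\bigr|^2 .
\]

Finally, let $G$ be a subsequential limit of the sets $G_\delta$. It contains $Z\times\R$ and all its own downward translates, and it is trapped by Lemma \ref{sets}(i). Its upward translates converge to $Y\times\R$, where $Y\subset\ov\Omega$ is the closure of the projection of $G$. So $Y\times\R$ is trapped, and hence $Y$ is trapped. By maximality $Y\subset Z$, that is, $G=Z\times\R$.
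\end{proof}

\section{Regularity of the limit}\label{regularity}

The use of Schoen--Simon theory for solutions of Jang's equation is due to Eichmair, who explains in \cite[Appendix A]{E10} how to adapt the proofs of \cite{SS} to inequalities like \eqref{stab}. We instead deduce what we need from the Euclidean theorem, by blow-up arguments in the spirit of \cite{W00}.

Put $m=n+1$. For a closed set $Y\subset\R^{m+1}$ that contains $0$, let
\[
\beta_Y(R)=R^{-1}\inf_\Pi\sup_{Y\cap B_R}\dist(\cdot,\Pi),
\]
where $B_R$ is the open ball and $\Pi$ ranges over the hyperplanes through $0$. This quantity is lower semicontinuous in $Y$.

\begin{Theorem}[Schoen--Simon \cite{SS}]\label{SS}
Let $N\subset\R^{m+1}$ be an embedded minimal hypersurface with $\mathcal H^{m-2}(\ov N\setminus N)=0$ and with area at most $\mu R^m$ in every ball of radius $R$. Suppose that $\int|A|^2\phi^2\le\int|\nabla\phi|^2$ for all $\phi\in C^1_c(N)$.
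\begin{enumerate}[(a)]
\item $\ov N$ is smooth off a set of dimension at most $m-7$, which is empty if $m\le6$.
\item There is $\eta=\eta(m,\mu)>0$ such that, if $0\in\ov N$ and $\beta_{\ov N}(R)\le\eta$, then $\ov N\cap B_{\eta R}$ is smooth with $|A|\le(\eta R)^{-1}$.
\end{enumerate}
\end{Theorem}

We also use Almgren's stratification theorem (see \cite{W97}). For an integral varifold with locally bounded mean curvature, it states that the points of the support at which no tangent cone is invariant under a $(k+1)$-dimensional space of translations form a set of dimension at most $k$.

Let $W$ be a Riemannian $(m+1)$-manifold. Consider metrics converging smoothly to that of $W$, functions $Q_j(x,\nu)$ that are locally bounded in every $C^k$, and bounded constants $\Lambda_j$. We call a sequence of closed sets $G_j$ \emph{admissible} if on each relatively compact open set, for large $j$, the set $G_j$ is a smooth domain whose boundary $N_j$ satisfies $H=Q_j(\cdot,\nu)$, \eqref{stab} and \eqref{area}, in the $j$-th metric and with the constant $\Lambda_j$. We call it \emph{Euclidean} if moreover $W=\R^{m+1}$, $Q_j\to0$ and $\Lambda_j\to0$.

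By \eqref{area} the areas of the $N_j$ are locally bounded. By Allard's compactness theorem \cite{Al}, a subsequence converges to an integral varifold $V$ with locally bounded mean curvature. By the monotonicity formula, $N_j\to\spt V$ as sets. We pass to subsequences without further comment. A point of $\spt V$ is \emph{flat} if some tangent cone there is supported in a hyperplane.

Let $\VV$ be the class of limits of Euclidean sequences. Its members are stationary. Dilating an admissible sequence about a convergent sequence of points, by factors tending to infinity, gives a Euclidean sequence. So by a diagonal argument, every tangent cone of the limit of an admissible sequence lies in $\VV$.

For $V\in\VV$, the complements of the $G_j$ converge in $L^1_{\mathrm{loc}}$ to a union $O$ of components of $\R^{m+1}\setminus\spt V$. Thus \eqref{area} becomes
\begin{equation}\label{limitarea}
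\int\phi\,d\|V\|\le\int_O|\nabla\phi| .
\end{equation}
In particular the mass of $V$ in any ball is at most the area of the boundary of the ball. This fixes $\mu$, and hence $\eta$, in Theorem \ref{SS}.

\begin{Lemma}[Cones]\label{cones}
Let $V\in\VV$ be a nonzero cone that is invariant under a space of translations of dimension at least $m-2$. Then $V$ is a hyperplane, and its multiplicity is at most the number of its sides that lie in $O$. In particular the multiplicity is at most two.
\end{Lemma}

\begin{proof}
By using wide cutoff functions in the invariant directions, we see that \eqref{limitarea} also holds for the cross section of $V$. For a hyperplane, the bound on the multiplicity follows on taking $\phi(s)=(1-|s|)_+$.

Suppose next that the cross section consists of $k$ distinct rays in $\R^2$, with multiplicities $q_i$. If $k\le2$, stationarity shows that $V$ is a hyperplane. If $k\ge3$, it shows that all sectors between consecutive rays have angle less than $\pi$. Say that $k'$ of these sectors lie in $O$. If $q_i=1$, then by Allard's regularity theorem $N_j$ is a single graph along that ray, so exactly one adjacent sector lies in $O$. Hence $\sum q_i\ge2k'$.

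Now let $\phi$ decrease to the characteristic function of the closed polygon whose vertices are the unit vectors on the rays. By \eqref{limitarea}, $\sum q_i$ is at most the total length of the $k'$ sides that lie in $O$. Each side has length less than $2$ and $\sum q_i>0$, so this is a contradiction.

In the remaining case the cross section is the cone over a stationary integral $1$-varifold in $S^2$, which is a geodesic net by \cite{AA}. Applying the previous case to the tangent cones of $V$, we see that the net has no junctions. So it is a disjoint union of great circles, that is, a single great circle.
\end{proof}

Call $V\in\VV$ \emph{tame} if the curvatures of the approximating hypersurfaces $N_j$ are uniformly bounded near each flat point. \emph{Theorem \ref{SS} applies to the support of a tame $V$.} Indeed, near a flat point the $N_j$ then consist of finitely many ordered graphs, which converge smoothly by elliptic regularity. The limit graphs are minimal, so they are disjoint or equal by the strong maximum principle. Hence the flat points form an embedded minimal hypersurface, which is stable by \eqref{stab}. The other points have dimension at most $m-3$, by Lemma \ref{cones} and stratification.

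\begin{Lemma}[Curvature estimate]\label{sheeting}
Let $p$ be a flat point of the limit of an admissible sequence. Then the curvatures of the $N_j$ are uniformly bounded in a neighborhood of $p$.
\end{Lemma}

\begin{proof}
If the tangent plane has multiplicity one, this follows from Allard's regularity theorem and Schauder estimates.

In general, suppose that the lemma fails. Dilating sufficiently slowly about $p$, we obtain a Euclidean sequence that converges to a hyperplane and has $\sup_{N_j\cap B_1}|A|\to\infty$. The hyperplane has multiplicity at most two by Lemma \ref{cones}. Let $p_j$ maximize $(2-|x|)|A|(x)$ on $N_j\cap\ov B_2$, put $\lambda_j=|A|(p_j)$, and translate $p_j$ to the origin.

The hypersurfaces $\lambda_jN_j$ have locally bounded curvature. So they converge smoothly to a tame limit, whose support $N'$ has $|A|(0)=1$. By Theorem \ref{SS}(b), $\beta_{N'}(R)>\eta$ for all large $R$. Therefore
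\[
r_j=\sup\{r\le1:\beta_{N_j}(r)>\eta\}
\]
satisfies $\lambda_jr_j\to\infty$. Also $r_j\to0$, because $N_j$ converges to a hyperplane.

Let $V\in\VV$ be the limit of $r_j^{-1}N_j$. By the choice of $r_j$, its support contains $0$, is not contained in a hyperplane, and satisfies $\beta(R)\le\eta$ for all $R>1$. By the monotonicity formula for $N_j$ between the radii $Rr_j$ and $1$, the density of $V$ at infinity is at most $2$.

If $V$ had a tangent plane of multiplicity two at some point, then by monotonicity $V$ would be a cone about that point, and hence equal to that plane. This has been excluded. So all flat points of $V$ have multiplicity one, and $V$ is tame by the first paragraph. Letting $R\to\infty$ in Theorem \ref{SS}(b), we find that $\spt V$ is a disjoint union of hyperplanes. In particular $0$ is a flat point, and the curvatures of $r_j^{-1}N_j$ at $0$ are bounded. This contradicts $\lambda_jr_j\to\infty$.
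\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
By Lemma \ref{sheeting} every member of $\VV$ is tame. A cone in $\VV$ that is not a hyperplane is singular along its space of translation invariance. By Theorem \ref{SS}(a), that space has dimension at most $m-7$. Consequently the non-flat points of the limit of any admissible sequence form a set of dimension at most $m-7$, which is empty if $m\le6$.

We may assume that $Z\ne\emptyset$. By Theorem \ref{graphs}, the sets $G_j=G_{\delta_j}$, $\delta_j\to0$, form an admissible sequence in $\Omega\times\R$. They converge to $Z\times\R$ and locally contain it in their interiors, so the limit varifold has support $\partial Z\times\R$. Flatness depends only on the support. Hence the non-flat points form a set $\Sing\times\R$. It follows that $\dim\Sing\le m-8=n-7$, and that $\Sing=\emptyset$ if $n\le6$.

Let $x\in\partial Z\setminus\Sing$, and choose coordinates $(y,r)$ at $x$ in which the tangent plane at $(x,0)$ is $\{r=0\}$. By Lemmas \ref{cones} and \ref{sheeting}, in a small neighborhood of $(x,0)$ the hypersurface $N_j$ consists of one or two ordered graphs over the $(y,z)$-plane. They converge smoothly to graphs through $(x,0)$ with $H+P=0$. The union of the limit graphs is $\partial Z\times\R$, so they are independent of $z$.

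If there is one graph, $G_j$ lies on one side of it. If there are two, $G_j$ is the region between them, since otherwise the tangent plane would have $O=\emptyset$, contrary to Lemma \ref{cones}. As $G_j\to Z\times\R$, we obtain the description in Definition \ref{regular}. This also shows that $\Sing$ is closed.
\end{proof}

\section{Smooth convergence}\label{smooth}

We now combine a one-sided area bound with the blow-up proof of White's local regularity theorem \cite{W05}. For mean convex mean curvature flow this combination is used in \cite{W00,HK}.

Let $D\subset\Sigma_\infty$ be a small disc, and use the coordinates $(y,r)\mapsto\exp(r\nu(y))$ for $y\in\ov D$ and $|r|\le r_0$. By Definition \ref{regular}, for small $r_0$ the set $\ov D\times\{0\}$ lies in $Z$, while the outer collar $\ov D\times(0,r_0]$ misses $Z$. Recall that $e^{-\rho u_\e}\to e^{-\rho u}$ uniformly. So for large $T$ there are numbers $\delta(T)\to0$ and $0<\e(T)\le T^{-2}$ such that, for $\e\le\e(T)$,
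\begin{equation}\label{wall}
u_\e>T+3\ \text{ on }\ov D\times\{0\},\qquad u_\e<T-3\ \text{ on }\ov D\times[\delta(T),r_0].
\end{equation}
Let $W=D\times(-r_0,r_0)\times(-1,1)$ and $S=W\cap\{r=0\}$, and define
\[
N_t=\{(y,r,z)\in W:\ r>0,\ u_\e(y,r)-\e z=T+t\},\qquad|t|<2 .
\]
These are pieces of a translating graph. By \eqref{wall} they are properly embedded in $W$ and lie in $\{0<r<\delta(T)\}$. By $(*_\e)$ they move with normal velocity
\begin{equation}\label{velocity}
-\bigl(H+P+\e(T+t+\e z)\bigr)\nu .
\end{equation}

\begin{Lemma}\label{static}
Let $T_j\to\infty$ and $\e_j\le\e(T_j)$. Then the corresponding flows $N^j_t$ converge to the static flow $S$, smoothly and with multiplicity one, on compact subsets of $W\times(-2,2)$.
\end{Lemma}

\begin{proof}
\noindent{\bf Claim 1:} For $0\le\phi\in C^1_c(W)$ we have, uniformly in $t$,
\begin{equation}\label{multone}
\int_{N^j_t}\phi\le\int_S\phi+C\|\phi\|_{C^1}\,\delta(T_j).
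\end{equation}

On the set $W\cap\{r>0,\ u_\e-\e z<T+t\}$, equation $(*_\e)$ gives $\dvg\nu\ge-P-\e u_\e\ge-C$. By \eqref{wall} the boundary of this set in $W$ is $N_t$, with outer normal $-\nu$. Let $\zeta(r)$ equal $1$ for $r\le\delta(T)$, equal $0$ for $r\ge2\delta(T)$, and be linear in between. The divergence theorem for $\zeta\phi\nu$ gives
\[
\int_{N_t}\phi\le\int_{\{0<r<2\delta(T)\}}\bigl(|\zeta'|\phi+|\nabla\phi|+C\phi\bigr),
\]
which implies \eqref{multone}.

\smallskip
\noindent{\bf Claim 2:} The curvatures of the flows $N^j_t$ are locally uniformly bounded.

Suppose not. By the usual point selection there are points $(p_j,t_j)\to(p,t_0)\in S\times(-2,2)$ and numbers $R_j\to\infty$ such that $\lambda_j=|A|(p_j,t_j)\to\infty$, and $|A|\le2\lambda_j$ in the backward parabolic ball of radius $R_j/\lambda_j$ about $(p_j,t_j)$. We dilate parabolically by $\lambda_j$. The forcing terms in \eqref{velocity} scale away. By interior parabolic estimates, a subsequence converges smoothly to an ancient mean curvature flow in $\R^{m+1}$ with $|A|\le2$ and $|A|(0,0)=1$.

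Embed a neighborhood of $\ov W$ isometrically in a Euclidean space. There the velocity of $N^j_t$ is $\vec H+\vec b$, with $|\vec b|\le C$. Let
\[
\Phi_j(x,t)=(4\pi(t_j-t))^{-m/2}\exp\Bigl(-\frac{|x-p_j|^2}{4(t_j-t)}\Bigr),
\]
and let $\phi$ be a fixed cutoff function that equals $1$ near $p$ and whose support meets $W$ in a compact set. With $\vec E=\vec H-\nabla^\perp\log\Phi_j$, Huisken's computation \cite{Hu} gives
\begin{align*}
\frac{d}{dt}\int_{N^j_t}\phi\Phi_j
&=\int_{N^j_t}\Bigl(-\phi|\vec E|^2-\phi\langle\vec b,\vec E\rangle+\langle\vec b,\nabla\phi\rangle-\tr_{N^j_t}\nabla^2\phi\Bigr)\Phi_j\\
&\le C\int_{N^j_t}\phi\Phi_j+C .
\end{align*}
In the last step we used \eqref{multone} and the fact that $\Phi_j$ is bounded on the support of $\nabla\phi$. Fix $s'>0$ and a small $s>0$, and integrate from $t_j-s$ to $t_j-s'\lambda_j^{-2}$. By \eqref{multone}, the Gaussian area of the limit flow at time $-s'$, centered at the spacetime origin, is at most
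\[
e^{Cs}\Bigl(\int_S\phi\,(4\pi s)^{-m/2}e^{-|x-p|^2/4s}+Cs\Bigr).
\]
This tends to $1$ as $s\to0$. So all these Gaussian areas are at most $1$. The limit flow is smooth at the origin, so by monotonicity they all equal $1$ and the flow is self-similar. A self-similar flow with bounded curvature up to time $0$ is flat. This contradicts $|A|(0,0)=1$ and proves Claim 2.

\smallskip
The hypersurfaces $N^j_t$ have bounded curvature and lie in shrinking neighborhoods of $S$. They are therefore locally unions of graphs over $S$ with small gradient. There is at least one graph by \eqref{wall}, and at most one by \eqref{multone}. Parabolic estimates for \eqref{velocity} now give smooth convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
Let $D'$ be a relatively compact subdisc of $D$. The sequences in Lemma \ref{static} were arbitrary. So for all large $T$, all $\e\le\e(T)$ and $|t-T|\le1$, the set $\{u_\e=t\}$ meets $D'\times(0,r_0)$ in a graph $r=h_\e(y,t)$, with $u_\e>t$ below it and $u_\e<t$ above it. Moreover, for every $k$,
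\begin{equation}\label{decay}
\sup_{\e\le\e(T)}\|h_\e\|_{C^k(D'\times[T-1,T+1])}\to0\qquad\text{as }T\to\infty .
\end{equation}

Fix a large $T$ and let $\e\to0$ along a sequence for which $h_\e\to h$ in $C^3$. The graphs of $h_\e(y,T+t+\e z)$ move by \eqref{velocity}. Hence the graphs of $h$ move by $(*)$, and $h$ is smooth. By uniform convergence $u(y,h(y,t))=t$, so $h>0$.

Conversely, suppose that $u(y,r)=t$ with $0<r<r_0$ and $|t-T|<1$. For $t'<t<t''$ close to $t$ and small $\e$, we have $h_\e(y,t'')<r<h_\e(y,t')$. Thus $r=h(y,t)$. So $\Sigma_t$ coincides with the graph of $h(\cdot,t)$ in the collar, and $h(\cdot,t)\to0$ smoothly by \eqref{decay}. A covering argument gives the statement for any relatively compact subset of $\Sigma_\infty$.

If $n\le6$, then $\Sigma_\infty$ is closed. For small $r_0$ its outer collar is the set $\{0<\dist(\cdot,Z)<r_0\}$, which contains $\Sigma_t$ for large $t$.

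Let $L$ be the stability operator of a component of $\Sigma_\infty$, that is, the linearization of $\theta^+$ under normal variations. It has a real principal eigenvalue $\lambda$ with a positive eigenfunction $\varphi$; see \cite{AMS}. Since $h=0$ is a stationary solution, we can write the equation for $h$ as $\partial_th=-L_th$, where $L_t$ is a linear operator whose coefficients converge uniformly to those of $L$. Given $\alpha>0$, we have $|L_t\varphi-\lambda\varphi|\le\alpha\varphi$ for large $t$. The maximum principle then gives constants $c,C>0$ with
\[
ce^{-(\lambda+\alpha)t}\varphi\le h\le Ce^{-(\lambda-\alpha)t}\varphi
\]
for large $t$. Hence $t^{-1}\log h\to-\lambda$. Since $h\to0$, we have $\lambda\ge0$.
\end{proof}

\section{Convergence to the outermost MOTS}\label{outermost}

We now write $Z=Z(K)$. For $c<\min_{\partial\Omega}\theta^+$, the set $Z_c=Z(K-\frac cng)$ is the largest $c$-trapped compact subset of $\ov\Omega$.

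\begin{Lemma}\label{countable}
In every dimension, $Z_c$ has no double points for all but countably many $c$.
\end{Lemma}

\begin{proof}
By Lemma \ref{sets}(ii), $Z_{c'}\subset\inte Z_c$ whenever $c'<c$. For each member $B$ of a countable base of $M$ let $c_B=\inf\{c:Z_c\cap B\ne\emptyset\}$. Suppose that $c$ is none of the numbers $c_B$. Then every $B$ that meets $Z_c$ also meets $Z_{c'}$ for some $c'<c$. So $Z_{c_j}\to Z_c$ for any strictly increasing sequence $c_j\to c$.

Assume that $x$ is a double point of $Z_c$. Apply Theorem \ref{graphs} to $Z_{c_j}$, with $\delta_j$ so small that the resulting sets $G_j$ satisfy
\begin{equation}\label{inside}
G_j\cap\{|z|\le j\}\subset\inte Z_c\times\R .
\end{equation}
This is an admissible sequence, and $G_j\to Z_c\times\R$. The point $(x,0)$ lies in no $G_j$ but is a limit of points of $G_j$. So it belongs to the support of the limit varifold. That support lies in $Z_c\times\R$, hence between two graphs that are tangent at $(x,0)$. Thus $(x,0)$ is a flat point.

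Use the coordinates of Definition \ref{regular}. By Lemma \ref{sheeting}, for large $j$ the hypersurface $N_j$ contains a graph over a fixed neighborhood of $(y,z)=(0,0)$. So it meets the $r$-axis. But this axis is disjoint from $\inte Z_c\times\R$, which contradicts \eqref{inside}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iv)]
If $Z$ has no double points, it is a smooth domain with $\theta^+=0$ on its boundary. So $\inte Z\subset\Omega_\out\subset Z$, and the first assertion follows from (iii).

Let $\mathcal G$ be the set of tensors $K$ for which $Z(K)$ has no double points and every component of $\partial Z(K)$ has $\lambda>0$. We include the case $Z(K)=\emptyset$. For $K\in\mathcal G$ the convergence is exponential by (iii), and by interpolation this holds in every $C^k$.

\emph{$\mathcal G$ is dense.} By Lemma \ref{countable} we may assume that $Z=Z(K)$ is a nonempty smooth domain. Let $\zeta$ be a smooth function that is positive outside $Z$ and equals the signed distance near $\partial Z$. Put $K'=K+\frac\alpha n\zeta g$, with $\alpha>0$ small. Then $Z$ is trapped for $K'$, so $Z\subset Z(K')$. Hence $\zeta\ge0$ on $\partial Z(K')$, which shows that $Z(K')$ is trapped for $K$. Therefore $Z(K')=Z$. The new stability operator is $L+\alpha$, so $K'\in\mathcal G$.

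\emph{$\mathcal G$ is open.} Let $K\in\mathcal G$. By Lemma \ref{sets}(i) and maximality, $Z(K')$ lies in any given neighborhood of $Z(K)$ if $K'$ is close to $K$. This settles the case $Z(K)=\emptyset$. Otherwise $\lambda>0$ implies that $L$ is invertible and $L^{-1}1>0$. By the implicit function theorem there is $c_1>0$ such that, for $K'$ near $K$, there are normal graphs $\Gamma_c(K')$ over $\partial Z(K)$, $0\le c\le c_1$, with $\theta^+=c$. They depend continuously on $K'$ and foliate a collar outwards, and $\Gamma_0(K)=\partial Z(K)$.

The leaf $\Gamma_{c_1}(K')$ encloses a fixed neighborhood of $Z(K)$, and hence encloses $Z(K')$. A trapped set cannot touch a leaf with $c>0$ from the inside. So $Z(K')$ is the domain bounded by $\Gamma_0(K')$. By continuity of the principal eigenvalue, $K'\in\mathcal G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{examples}]
Let $M=(\R/2\pi\mathbb Z)^n\times\R$ with $g=\varphi(r)^2dy^2+dr^2$, where $\varphi$ is even, $\varphi=1$ on $[-1,1]$, and $\varphi'>0$ on $(1,\infty)$. The domain $\Omega=\{|r|<2\}$ is strictly mean convex. We take $K=\frac png$ for a function $p$, so that $P=p$ on unit vectors.

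(i) Let $\alpha=1/100$ and $f=\alpha(1-\cos y_1)$. The graph $r=f$ has mean curvature $H_f=-f''(1+f'^2)^{-3/2}$ with respect to the upward normal, and $|H_f|\le\alpha$. The set $Y=\{|r|\le f\}$ contains in its interior the closed ball $B$ of radius $\alpha$ about the point $y=(\pi,0,\dots,0)$, $r=0$. Put
\[
p=-H_f+r^2-f^2-\omega ,
\]
where $\omega\ge0$ is smooth, supported in $B$, and so large that the concentric sphere of radius $\alpha/2$ has $\theta^+<0$. Then $\Omega_\out\ne\emptyset$.

For $\frac12\le s\le2$, the boundary of $\{|r|\le s\}$ has $\theta^+\ge\frac14-\alpha-4\alpha^2>0$. Hence $\partial\Omega$ is outer untrapped and $Z\subset\{|r|<\frac12\}$. For $0\le s\le\frac12$, the graphs $r=\pm(f+s)$ have $\theta^+=(f+s)^2-f^2$. This is positive for $s>0$, so $|r|-f$ cannot have a positive maximum on $Z$. It vanishes for $s=0$, so $\partial Y$ is an almost embedded MOTS and $Y$ is trapped. Therefore $Z=Y$. The flow converges to two tori that touch along $\{y_1=0,\ r=0\}$.

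Now let $D\subset\ov\Omega$ be a closed smooth domain with $\theta^+\le0$. Then $D\subset Z$. Every point of $D$ lies in a closed ball contained in $D$, so $D$ misses $\{y_1=0\}$. Thus $y_1\in(0,2\pi)$ is a smooth function near $D$. Consider a point where $\zeta=\pm(y_1-\pi)+r^2$ attains its maximum over $D$. There $D$ is touched from the outside by a sublevel set of $\zeta$, whose boundary has mean curvature $2(1+4r^2)^{-3/2}>1$. On $Z\setminus B$ we have $|p|\le\alpha+4\alpha^2<1$. So the maximum point lies in $B$, and $|y_1-\pi|\le2\alpha$ on $D$. Hence $\ov\Omega_\out\subset\{|y_1-\pi|\le2\alpha\}$, and $Z\setminus\ov\Omega_\out$ has positive volume.

(ii) Take $p=1$. We claim that the weak solution is
\[
u=\int_{|r|}^2\frac{ds}{1+n\varphi'(s)/\varphi(s)} .
\]
This function solves $(**)$ classically where $r\ne0$, and it equals $T-|r|$ near $\{r=0\}$ for some $T>0$. At a point of $\{r=0\}$ no smooth function touches it from below. If $\phi$ touches it from above there, then $\nabla\phi$ is a multiple of $\partial_r$ of length at most $1$, and $\nabla^2\phi\ge0$ along the torus. So $\F[\phi]\le|\nabla\phi|\le1$ whenever $\nabla\phi\neq0$, which proves the claim. At time $T$ two flat tori collide at unit speed, and the spacetime track of the flow has a corner along all of $\{r=0\}$.
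\end{proof}

\end{document}
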